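# Long-time asymptotics, global existence and blow-up for the nonlocal nonlinear Schrödinger equation with finite density type initial data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the nonlocal nonlinear Schrödinger (NNLS) equation with finite density type data in a weighted Sobolev space. By the $\bar\partial$-steepest descent method we approximate the solution, along every ray $\xi=x/(2t)\neq\pm1$, by a quotient of two explicit finite sums. The error in these sums is $O(t^{-1})$ for $|\xi|<1$ and $O(t^{-1}\log t)$ for $|\xi|>1$. The latter becomes $O(t^{-1}\log^3t)$ near rays where the imaginary part of the radiation exponent is a half-integer. No winding condition is imposed. We also prove that, near a generic even datum, the solution is global if and only if all eigenvalues lie on the unit circle. Small perturbations of the background with positive real mean are global, while generic ones with negative real mean blow up.

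## 1. Introduction

The nonlinear Schrödinger (NLS) equation is a basic integrable model of optics and plasma physics. In 2013, Ablowitz and Musslimani [1] found its $\mathcal{PT}$-symmetric nonlocal counterpart. Inverse scattering with nonzero boundary conditions was developed in [2]. After removing the rotation $e^{2it}$ of the background, the finite density problem reads
$$
iq_t-q_{xx}+2(qp-1)q=0,\qquad p(x,t)=\overline{q(-x,t)},\qquad q(\cdot,0)=q_0\in1+\mathcal H, \tag{1.1}
$$
where $\mathcal H=\{f\in H^4(\mathbb R):x^4f\in L^2\}$. For even data this is the local defocusing NLS equation.

In 1993, Deift and Zhou [4] introduced the nonlinear steepest descent method. Its $\bar\partial$ version is due to McLaughlin and Miller [10] and Dieng and McLaughlin [6]. For the local equation with finite density, Vartanian [19] treated Schwartz perturbations. For weighted Sobolev data, Cuccagna and Jenkins [3] obtained the error $O(t^{-1})$ in $|\xi|<1$, and Wang and Fan [20] obtained $O(t^{-3/4})$ in $|\xi|>1$.

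For the NNLS equation, Rybalko and Shepelsky [12] discovered that the exponent $\nu$ is complex and changes the decay rate to $t^{-1/2\pm\operatorname{Im}\nu}$; see also [9], and [23] for the nonlocal mKdV equation. On a focusing background they obtained the error $O(t^{-1+2|\operatorname{Im}\nu|})$ for $0<|\operatorname{Im}\nu|<1/2$ [14], which degenerates at $1/2$. On zero background, blow-up was shown in [7], and global solutions were constructed in [16, 17, 21]. We know of no corresponding results for open sets of data in (1.1).

The closest work is that of Tian, Li and Yang [18]. Taking global existence for granted, they state that for $1<\xi<K$ the solution of (1.1) is a multi-soliton plus a $t^{-1/2}$ term, with error $O(t^{-3/4})$. For the same class of data we prove the following.

1. **Theorem 8.1** covers every $\xi\ne\pm1$ and every value of $\operatorname{Im}\nu$, with error at most $O(t^{-1}\log^3t)$. It also corrects the leading term of [18] (Remark 9.5).
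2. **Theorem 9.1** shows that blow-up is forced by an eigenvalue off the unit circle with a nondegenerate velocity, or by $\operatorname{Im}\nu$ crossing a half-integer.
3. **Theorem 9.3** decides between global existence and blow-up near generic even data of any size, and for generic small data. The asymptotics thus hold unconditionally on an open set of data.

The transition rays $\xi=\pm1$ are not treated.

**Plan of the proof.** Sections 2 and 3 set up the Riemann–Hilbert (RH) problem. Sections 4 and 5 conjugate it and extend its jump, following [3]; the integer shift of $\nu$ comes from [13, 15]. Section 6 solves the local problem exactly and gains accuracy from a parity cancellation, of the kind familiar from higher order expansions [5]. In Section 7 the local solution, which need not be close to the identity, is traded for poles at the phase points. Solitons and radiation then satisfy one finite linear system, which is solved in Section 8. Section 9 treats blow-up and global existence.

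## 2. Spectral analysis

We write $\sigma_j$ for the Pauli matrices, $e_{12},e_{21}$ for the matrix units, and $A_j$ for the $j$-th column of a matrix $A$.

The free Schrödinger group is strongly continuous on $\mathcal H$, and $\|fg\|_{\mathcal H}\lesssim\|f\|_\infty\|g\|_{\mathcal H}+\|g\|_\infty\|f\|_{\mathcal H}$. Hence (1.1) has a unique maximal solution $q\in C([0,t_{\max});1+\mathcal H)$. If $t_{\max}<\infty$, then $q$ is unbounded; we call this blow-up.

The Lax pair is
$$
\psi_x=(-ik\sigma_3+Q)\psi,\qquad \psi_t=\big(2ik^2\sigma_3-2kQ+i\sigma_3(Q^2-\mathbb I-Q_x)\big)\psi,\qquad Q=\begin{pmatrix}0&q\\p&0\end{pmatrix}.
$$
Put
$$
k=\tfrac12(z+z^{-1}),\quad\lambda=\tfrac12(z-z^{-1}),\quad\theta=2\lambda(\xi-k),\quad Y=\mathbb I+\sigma_2/z,\quad\Delta=Q-\sigma_1 .
$$
The Jost solutions of the Lax pair [2] are $\psi_\pm=\mu_\pm e^{-it\theta\sigma_3}$, with $\mu_\pm\to Y$ as $x\to\pm\infty$. For example, with $X_0=-ik\sigma_3+\sigma_1$,
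$$
\mu_{-,1}(x)=Y_1+\int_{-\infty}^x\Big[\mathbb I+\frac{e^{2i\lambda(x-y)}-1}{2i\lambda}(X_0+i\lambda)\Big]\Delta(y)\mu_{-,1}(y)\,dy. \tag{2.1}
$$
By uniqueness, $\psi_\pm(z)=z^{-1}\psi_\pm(1/z)\sigma_2$ and $\psi_+(x;z)=\sigma_2\overline{\psi_-(-x;-\bar z)}\sigma_2$. The time-independent scattering matrix therefore satisfies
$$
\psi_-=\psi_+\begin{pmatrix}a&\check b\\b&\check a\end{pmatrix},\quad a\check a-b\check b=1,\quad\check a(z)=a(1/z),\quad\check b(z)=-b(1/z),\quad a(z)=\overline{a(-\bar z)}. \tag{2.2}
$$
At $t=0$ we have
$$
\begin{aligned}
\mathcal A&:=2\lambda a=z\det(\psi_{-,1},\psi_{+,2})=2\lambda+\int(z,\,i)\,\Delta\mu_{-,1}\,dy,\\
\mathcal B&:=2\lambda b=z\det(\psi_{+,1},\psi_{-,1})=\int e^{-2i\lambda y}(-i,\,z)\,\Delta\mu_{-,1}\,dy.
\end{aligned}\tag{2.3}
$$
The first symmetry gives $\mathcal B(\pm1)=\mp i\mathcal A(\pm1)$. We call $q_0$ *generic* if $\mathcal A(\pm1)\neq0$.

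**Proposition 2.1.** (a) The functions $\mu_{-,1},\mu_{+,2},\mathcal A$ are analytic in $\mathbb C^+$ and $C^2$ on $\overline{\mathbb C^+}\setminus\{0\}$, and $\mathcal B\in C^2(\mathbb R\setminus\{0\})$. In these local $C^2$ norms they depend analytically on $\Delta\in\mathcal H$.

(b) As $z\to\infty$ in the respective closed half-planes, $\mu_{\pm,j}=Y_j+O(z^{-1})$ and $a,\check a=1+O(z^{-1})$. Moreover $iz(\mu_\pm)_{12}\to q$ and $-iz(\mu_\pm)_{21}\to p$. On $\mathbb R$, $a',\check a'=O(1)$ and $b,b',\check b,\check b'=O(z^{-2})$. The bounds are uniform on bounded sets of data.

*Proof.* By interpolation, $\langle x\rangle^3\Delta$, $\langle x\rangle\Delta'$ and $\langle x\rangle\Delta''$ are integrable. The $j$-th $z$-derivative of the bracket in (2.1) is $O(\langle x-y\rangle^{j+1})$, locally uniformly in $z$. The Volterra series gives (a).

For large $z$ let $\tilde\mu=Y^{-1}\mu_{-,1}$ and $\tilde\Delta=Y^{-1}\Delta Y=\Delta+O(|\Delta/z|)$. In components,
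$$
\tilde\mu_1=1+\int_{-\infty}^x(\tilde\Delta\tilde\mu)_1\,dy,\qquad\tilde\mu_2=\int_{-\infty}^xe^{2i\lambda(x-y)}(\tilde\Delta\tilde\mu)_2\,dy .
$$
Since $\partial_x$ commutes with convolution, Gronwall's inequality gives $|\partial_x^l\partial_z^j\tilde\mu|\lesssim\langle x\rangle^j$ for $l\le2$, $j\le1$. The equation $\partial_x\tilde\mu_2=2i\lambda\tilde\mu_2+(\tilde\Delta\tilde\mu)_2$ and its $x$-derivative then give $\tilde\mu_2,\partial_x\tilde\mu_2=O(z^{-1})$ and $z\tilde\mu_2\to i(p-1)$. This yields the claims on $\mu_{-,1}$ and on $a=\tilde\mu_1(+\infty)$.

Two integrations by parts in $b=\int e^{-2i\lambda y}(\tilde\Delta\tilde\mu)_2\,dy$, and in its $z$-derivative, bound $b$ and $b'$. The other columns are treated in the same way. ∎

## 3. The Riemann–Hilbert problem for the initial value problem

We make the spectral assumption of [18].

**Assumption 3.1.** There are no spectral singularities, that is, $1/a$ is bounded on $\mathbb R$. The zeros $z_1,\dots,z_N$ of $a$ in $\mathbb C^+$ (the eigenvalues) are simple.

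Write $\psi_{-,1}(z_j)=b_j\psi_{+,2}(z_j)$, and set $c_j=b_j/a'(z_j)$, $r=b/a$, $\check r=\check b/\check a$.

**Proposition 3.2.** Each $f\in\{r,\check r,\check b/a,b/\check a\}$ is $C^1$ on $\mathbb R\setminus\{0\}$ and $C^2$ on $\mathbb R\setminus\{0,\pm1\}$. It satisfies $f=O(s^{-2})$ at infinity, $f=O(s^2)$ at $0$, and $|f'(s)|\lesssim(1+s^2)^{-1}$.

*Proof.* Away from $\pm1$, use Proposition 2.1 and (2.2). If $\mathcal A(\pm1)\ne0$, then $f$ is a quotient of $C^2$ functions with nonzero denominator. Otherwise $\mathcal B(\pm1)=0$ too. Then $a,b$ are $C^1$ there, and $a(\pm1)\ne0$ by assumption. ∎

Define $M=(\mu_{-,1}/a,\ \mu_{+,2})$ in $\mathbb C^+$ and $M=(\mu_{+,1},\ \mu_{-,2}/\check a)$ in $\mathbb C^-$. For $t<t_{\max}$, Section 2 shows that $M$ solves the following problem.

**Riemann–Hilbert Problem 3.3.**

- $M$ is meromorphic off $\mathbb R$, with continuous boundary values on $\mathbb R\setminus\{0\}$.
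- $M(z)=z^{-1}M(1/z)\sigma_2$, and $M=\mathbb I+O(z^{-1})$ at infinity.
- $M_+=M_-V$ on $\mathbb R$, where $V=\begin{pmatrix}1-r\check r&-\check re^{-2it\theta}\\re^{2it\theta}&1\end{pmatrix}$.
- The only poles in $\mathbb C^+$ are simple poles of $M_1$, with $\operatorname{Res}_{z_j}M_1=c_je^{2it\theta(z_j)}M_2(z_j)$.

The solution is recovered from
$$
q=i\lim_{z\to\infty}zM_{12},\qquad p=-i\lim_{z\to\infty}zM_{21}. \tag{3.1}
$$
Since $p$ determines $q(-x,t)$, it suffices to consider $\xi>-1$. In Sections 4–8, $t$ is large and $\xi$ lies in a compact subset of $(-1,1)\cup(1,\infty)$, on which all estimates are uniform.

## 4. Conjugation

We have $z\theta'(z)=2+2\xi k-4k^2$. For $\xi>1$ the real phase points are $z_0$ and $1/z_0$, where
$$
z_0=k_0+\sqrt{k_0^2-1},\qquad k_0=\tfrac14\big(\xi+\sqrt{\xi^2+8}\big),\qquad\theta(z_0)>0>\theta''(z_0).
$$
For $|\xi|<1$ there are none, and we set $z_0=1$. In both cases $\theta'<0$ on $I_\xi=(0,1/z_0)\cup(z_0,\infty)$ and $\theta'>0$ on $\mathbb R\setminus\overline{I_\xi}$.

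Let $\nu(s)=-\frac1{2\pi}\log(1-r\check r)=\frac1{2\pi}\log(a\check a)$ be the continuous branch on $(1,\infty)$ with $\nu(\infty)=0$. For $|\xi|<1$ put $n=0$. For $\xi>1$ fix $C_0\ge1$ and choose any integer $n$ such that
$$
\nu_0=\nu(z_0)+in,\qquad\eta=\operatorname{Im}\nu_0\qquad\text{satisfy}\qquad t^{|\eta|}\le C_0t^{1/2}. \tag{4.1}
$$
One can always take $|\eta|\le1/2$. Define
$$
T(z)=\Big(\frac{z_0-z}{z_0z-1}\Big)^n\exp\Big[i\int_{z_0}^\infty\nu(s)\Big(\frac1{s-z}-\frac1{s-1/z}\Big)ds\Big],
$$
$$
q_\infty(\xi)=T(\infty)^{-2}=z_0^{2n}\exp\Big(2i\int_{z_0}^\infty\frac{\nu(s)}s\,ds\Big). \tag{4.2}
$$
Set $h=aT$ in $\mathbb C^+$ and $h=T/\check a$ in $\mathbb C^-$. For $\xi>1$ let $v=v_1+iv_2$ be the conformal coordinate near $z_0$ given by
$$
\theta(z)=\theta(z_0)-v^2/4,\qquad v'(z_0)=\ell:=\sqrt{2|\theta''(z_0)|}.
$$

**Proposition 4.1.** (a) $T(z)T(1/z)=1$, $T=T(\infty)+O(z^{-1})$, and $h$ has no jump on $I_\xi$. The functions $T^{\pm1}$ are bounded away from $z_0^{\pm1}$.

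(b) For $|\xi|<1$, $h$ is analytic and nonzero at $z=1$.

(c) For $\xi>1$, let $\nu_1=d\nu/dv|_{v=0}$. There are constants $T_0\ne0$ and $T_1$ such that, with principal powers,
$$
T=T_0e^{T_1v}(-v)^{-i(\nu_0+\nu_1v)}\big(1+O(|v|^2|\log|v||)\big).
$$

*Proof.* Part (a) follows from Plemelj's formula and $\nu,\nu'=O(s^{-4})$.

For (b), extend $\nu$ by $\nu(1/s)=\nu(s)$. Then $T=\exp\big(i\int_0^\infty\nu(s)(\frac1{s-z}-\frac1{2s})ds\big)$. We have $|a|\asymp|z-1|^{-m}$ with $m\in\{0,1\}$, and $\nu+\frac m\pi\log|s-1|$ is Lipschitz near $1$. Poisson's formula gives $|T|\asymp|z-1|^m$ in $\mathbb C^+$. Hence $|h|\asymp1$ near $1$, in both half-planes by symmetry, and the singularity is removable.

For (c), subtract from $\nu$ its linear Taylor polynomial near $z_0$. The polynomial produces the displayed power times an analytic factor. The remainder, extended by zero to $s<z_0$, is $C^{1,1}$, so its Cauchy integral has a log-Lipschitz derivative. ∎

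## 5. Continuous extension of the jump matrix

For $\xi>1$ fix a small $\rho$, and let $U=\{|v|<3\rho\}$. Let $U_0$ be the union of $\{|v|<\rho\}$ and its image under $z\mapsto1/z$. For $|\xi|<1$ both sets are empty.

Let $\kappa\in C_c^\infty(-1,1)$ be even and equal to $1$ near $0$. Write $z=se^{i\omega}$ with $s\in\mathbb R$ and $|\omega|\le\pi/2$. For a small $\omega_0$, define $\mathcal R=\mathbb I+\kappa(\omega/\omega_0)\mathcal N$, where
$$
\mathcal N=\begin{cases}
-r(s)T(z)^{-2}e^{2it\theta}e_{21},&s\notin I_\xi,\ z\in\mathbb C^+,\\
-\check r(s)T(z)^{2}e^{-2it\theta}e_{12},&s\notin I_\xi,\ z\in\mathbb C^-,\\
(\check b/a)(s)\,h(z)^2e^{-2it\theta}e_{12},&s\in I_\xi,\ z\in\mathbb C^+,\\
(b/\check a)(s)\,h(z)^{-2}e^{2it\theta}e_{21},&s\in I_\xi,\ z\in\mathbb C^-.
\end{cases}\tag{5.1}
$$
For $|\xi|<1$ we count $s=1$ as a point of $I_\xi$. We choose $\omega_0$ so that $\mathcal R=\mathbb I$ near all poles of $M$.

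**Proposition 5.1.** We have $\mathcal R(1/z)=\sigma_2\mathcal R(z)\sigma_2$, and $MT^{-\sigma_3}\mathcal R$ has no jump on $\mathbb R\setminus U_0$. Moreover,
$$
\iint_{\mathbb C\setminus U_0}(1+|z|^{-1})|\bar\partial\mathcal R|\,dA\lesssim\frac1t,\qquad
\sup_w\iint_{\mathbb C\setminus U_0}\frac{(1+|z|^{-1})|\bar\partial\mathcal R|}{|z-w|}\,dA\lesssim\frac{\log t}t. \tag{5.2}
$$

*Proof.* The symmetry follows from (2.2). By (2.2) again, both boundary values equal $\mu_+T^{-\sigma_3}$ off $I_\xi$, and both equal $\mu_-h^{-\sigma_3}$ on $I_\xi$. Next,
$$
\operatorname{Im}\theta=\sin\omega\,\big[\xi(s+s^{-1})-(s^2+s^{-2})\cos\omega\big].
$$
At $\omega=0$ the bracket is $s\theta'(s)$. For $|\omega|\le\omega_0$ and $z\notin U_0$ it keeps this sign and has size $s^2+s^{-2}$. Propositions 3.2 and 4.1 now give
$$
|\bar\partial\mathcal R|\lesssim(1+|z|^2)^{-1}e^{-ct|\operatorname{Im}z|(|z|+|z|^{-3})}. \tag{5.3}
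$$
Appendix B derives (5.2) from (5.3). ∎

## 6. The local model near the phase points

Let $\xi>1$. Put
$$
d=T_0t^{i\nu_0/2}e^{-it\theta(z_0)},\qquad
\beta_{21}=\frac{e^{\frac{i\pi}4+\frac{\pi\nu_0}2}}{\sqrt{2\pi}}\Gamma(1+i\nu_0)r(z_0),\qquad
\beta_{12}=\frac{e^{-\frac{i\pi}4+\frac{\pi\nu_0}2}}{\sqrt{2\pi}}\Gamma(1-i\nu_0)\check r(z_0),
$$
$$
B=t^{-1/2}\big(d^2\beta_{12}e_{12}+d^{-2}\beta_{21}e_{21}\big),\qquad L=\mathbb I+B/v .
$$
Then $|d|^2\asymp t^{-\eta}$ and $B^2=\nu_0t^{-1}\mathbb I$. By (4.1), $B$ is bounded, though not necessarily small. Define
$$
\mathcal E=t^{-1}\log t+t^{|\eta|-3/2}\log^3t\quad(\xi>1),\qquad\mathcal E=t^{-1}\quad(|\xi|<1). \tag{6.1}
$$

**Proposition 6.1.** There is a bounded analytic $\Psi$ on $U\setminus\mathbb R$ with $\det\Psi=1$ and $\Psi_+=\Psi_-V$, such that
$$
\Psi T^{-\sigma_3}\mathcal R=L+O(\mathcal E)\qquad\text{for }\rho\le|v|\le2\rho .
$$

*Proof.* **Step 1: a local extension.** On the real axis near $z_0$, the coefficients of $T^{\mp2}e^{\pm2it\theta}$ in (5.1) are $-r$, $-\check r$, $\check re^{2\pi\nu}$ and $re^{2\pi\nu}$. Extend each coefficient $f$ to its sector of $\{|v_2|<|v_1|\}$ as $f(v_1)+iv_2f'(v_1)$. The $\bar\partial$-derivative of this extension is $O(|v_2|)$. Call the resulting unipotent matrix $\mathcal R^1$.

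Let $\mathcal R^0$ be the same matrix with $f$ replaced by $f(0)$ and $T$ by $T^0=T_0(-v)^{-i\nu_0}$. Set both equal to $\mathbb I$ for $|v_2|>|v_1|$, and put
$$
\mathcal R^{loc}=\mathcal R^0+\kappa(v_2/v_1)(\mathcal R^1-\mathcal R^0).
$$
Let $\hat v=v\operatorname{sgn}v_1$. By Proposition 4.1(c), the nonzero entry of $\mathcal R^1-\mathcal R^0$ is
$$
\hat v^{1\pm2i\nu_0}\big(\alpha_1^\pm+\alpha_2^\pm\log\hat v+O(|v|\log^2|v|)\big)e^{\pm2it\theta},\qquad|e^{\pm2it\theta}|=e^{-t|v_1v_2|}. \tag{6.2}
$$
The constants $\alpha_j^\pm$ agree in opposite sectors. Indeed, for $v_1>0$, replacing $-v$ by $\hat v$ in $T^{\mp2}$ produces the factor $e^{-2\pi(\nu_0+\nu_1v)}$, which cancels $e^{2\pi\nu}$ up to $O(|v|^2)$. Thus the leading part of (6.2) is even in $v$.

**Step 2: a local $\bar\partial$-problem.** With $\zeta=\sqrt t\,v$ and the notation of Appendix A, set
$$
P=d^{\sigma_3}M^{pc}(\zeta)d^{-\sigma_3}=d^{\sigma_3}\Phi(\zeta)e^{it\theta\sigma_3}(T^0)^{-\sigma_3}\mathcal R^0 .
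$$
By (A.1), $P=L+O(t^{-1})$ on the annulus $\rho\le|v|\le2\rho$. Let
$$
W^0=\mathbf 1_U\,P\,\bar\partial\mathcal R^{loc}P^{-1},\qquad\mathcal Cf(w)=\frac1\pi\iint\frac{f(v)}{w-v}\,dA(v).
$$
Suppose that $X$ is bounded and $X=\mathbb I+\mathcal C(XW^0)$. Then $\det X=1$, since $W^0$ is traceless. The matrix $\Psi=XP(\mathcal R^{loc})^{-1}T^{\sigma_3}$ is continuous across $|v_1|=|v_2|$ and satisfies $\bar\partial\Psi=0$ off $\mathbb R$. It has the jump $V$, and it is bounded by the second expression for $P$.

**Step 3: bounds on $W^0$.** By Appendix A and (4.1), the first and second rows of $P(T^0)^{\sigma_3}$ are $O((|v|+t^{-1/2})^{\eta})$ and $O((|v|+t^{-1/2})^{-\eta})$. So conjugation by this matrix costs a factor $t^{|\eta|}$ in one off-diagonal entry, which we call *large*. It costs a constant in the other three entries. On $U$ put
$$
g_1=|\log|v||\,e^{-ct|v|^2},\qquad g_2=e^{-ct|v_1v_2|}\mathbf 1_{|v_2|\le|v_1|}.
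$$
Split $W^0=W'+W''$, where $W'$ comes from $\bar\partial[\kappa(v_2/v_1)]$ times the leading part of (6.2). Apart from the factor $t^{|\eta|}$ in the large entry,
$$
|W'|\lesssim g_1,\qquad|W''|\lesssim|v_2|e^{-t|v_1v_2|}+|v|\log^2|v|\,e^{-2ct|v|^2}\lesssim t^{-1/2}(\log^2t)\,g_2
$$
on the sectors. The function $\bar\partial[\kappa(v_2/v_1)]$ is odd, and $P(-v)=\sigma_3P(v)\sigma_3$. Hence the off-diagonal entries of $W'$ are odd.

**Step 4: solution.** Write $\mathcal C(\,\cdot\,W^0)=\mathcal K_1+\mathcal K_2$, where $\mathcal K_1$ contains only the large entry. Then $\mathcal K_1^2=0$. By (B.2), on $L^\infty$,
$$
\|\mathcal K_1\|\lesssim t^{|\eta|-1/2}\log t\lesssim\log t,\qquad\|\mathcal K_2\|\lesssim t^{-1/2}\log t .
$$
So $(\mathcal K_1+\mathcal K_2)^2$ has small norm. Therefore $X$ exists, $\|X\|_\infty\lesssim1+t^{|\eta|-1/2}\log t$, and
$$
X-\mathbb I=\mathcal K_1\mathbb I+\mathcal K_2X+\mathcal K_1\mathcal K_2X .
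$$
On the annulus, the first term is $O(t^{|\eta|-3/2}\log^3t)$, by (B.3) for $W'$ and (B.2) for $W''$. By (B.2), the other two are $O(t^{-1}\log t\,\|X\|_\infty)$ and $O(t^{|\eta|-3/2}\log^2t\,\|X\|_\infty)$. Hence $X=\mathbb I+O(\mathcal E)$ there.

Finally, $\mathcal R$ and $\mathcal R^{loc}$ have the same boundary values on $\mathbb R$ and Lipschitz coefficients on the annulus. Their difference there is $O(|v_2|e^{-ct|v_2|})=O(t^{-1})$. ∎

## 7. Analysis of the $\bar\partial$-problem with poles

Let $\chi$ be a smooth cutoff, equal to $1$ for $|v|\le\rho$ and to $0$ for $|v|\ge2\rho$. On $U$ set
$$
\Xi=(1-\chi)T^{-\sigma_3}\mathcal R+\chi\Psi^{-1}L .
$$
Extend this to $1/U$ by $\Xi(1/z)=\sigma_2\Xi(z)\sigma_2$, and set $\Xi=T^{-\sigma_3}\mathcal R$ elsewhere. Then
$$
E=T(\infty)^{\sigma_3}M\,\Xi
$$
has no jumps, and has the same symmetry and normalization as $M$. Away from its poles it solves $\bar\partial E=EW$. Here $W=0$ on $U_0$ and near the poles of $M$. Elsewhere, Proposition 6.1 gives
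$$
|W|\lesssim|\bar\partial\mathcal R|+\mathcal E\,\mathbf 1_{U\cup1/U}. \tag{7.1}
$$
For $|v|<\rho$ we have $E=FL$, where $F=T(\infty)^{\sigma_3}M\Psi^{-1}$ is analytic.

Let $J=\{1,\dots,N\}$ for $|\xi|<1$. For $\xi>1$ let $J=\{1,\dots,N,+,-\}$ and $z_\pm=z_0^{\pm1}$. Define
$$
w_j=\frac{ic_je^{2it\theta(z_j)}}{(1-z_j^2)T(z_j)^2}\quad(1\le j\le N),\qquad
w_+=\frac{i\beta_{21}d^{-2}}{(1-z_0^2)\ell\sqrt t},\qquad
w_-=\frac{i\beta_{12}d^{2}}{(z_0^2-1)\ell\sqrt t}. \tag{7.2}
$$
Thus $w_\pm=O(t^{-1/2\pm\eta})$. For $j\in J$ put $\gamma_j=(1-z_j^2)w_j$ and $y_j=i\operatorname{Res}_{z_j}E_1$.

**Proposition 7.1.** Let $K_{jl}=\gamma_j/(1-z_jz_l)$, except that $K_{+-}=K_{-+}=0$. Then
$$
y_j+\sum_lK_{jl}y_l=\gamma_j\binom{-i/z_j}{1}+O\big(\mathcal E(1+|w_j|)(1+|y|)\big), \tag{7.3}
$$
$$
\frac q{q_\infty}=1+i\sum_l\frac{y_l^{(1)}}{z_l}+O\big(\mathcal E(1+|y|)\big),\qquad q_\infty p=1-\sum_ly_l^{(2)}+O\big(\mathcal E(1+|y|)\big). \tag{7.4}
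$$
These hold for each component $y^{(1)},y^{(2)}$ separately, with $|y|$ the norm of that component.

*Proof.* Every step acts on one row of $E$ at a time. By symmetry, $E=E^{rat}+u$, where
$$
E_1^{rat}=Y_1-\sum_l\frac{iy_l}{z-z_l},\qquad E_2^{rat}=Y_2-\sum_l\frac{y_l}{1-zz_l},
$$
and $u$ is bounded with $u(z)=z^{-1}u(1/z)\sigma_2$. Liouville's theorem gives $u=\mathcal C((E^{rat}+u)W)$. On the support of $W$ we have $|E^{rat}|\lesssim(1+|z|^{-1})(1+|y|)$. Hence (5.2) and (7.1) give
$$
\|u\|_\infty+\|zu\|_\infty\lesssim(\mathcal E+t^{-1}\log t)(1+|y|).
$$
For $|\xi|<1$, the first bound in (5.2) improves this to $|zu|\lesssim t^{-1}(1+|y|)$ at the $z_j$ and on the imaginary axis. Now (3.1) gives (7.4). The residue conditions read $y_j=\gamma_jE_2(z_j)$, which gives (7.3) for $j\le N$.

For $j=\pm$, take a fixed circle about $z_0$ inside $\{|v|<\rho\}$. On it $L^{-1}$ is bounded, so $|F|\lesssim1+|y|$ and
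$$
EB=FB+FB^2/v=FB+O\big(t^{-1}(1+|y|)\big).
$$
Let $G$ be the constant Laurent coefficient of $E$ at $z_0$. Averaging over the circle gives
$$
\operatorname{Res}_{z_0}E=F(z_0)B/\ell=GB/\ell+O\big(t^{-1}(1+|y|)\big).
$$
The first column is (7.3) for $j=+$. By symmetry, $y_-=z_0^{-1}\operatorname{Res}_{z_0}E_2$, and $G_1$ is $i/z_0$ times the constant coefficient of $E_2$ at $z_-$. So the second column is (7.3) for $j=-$. ∎

## 8. Asymptotic approximation of the solution

For $m=0,\pm1$ define
$$
\tau_m=\sum_{\substack{S\subset J\\ \{+,-\}\not\subset S}}\ \prod_{j\in S}z_j^{2m}w_j\prod_{\{j,l\}\subset S}\Big(\frac{z_j-z_l}{1-z_jz_l}\Big)^2,\qquad\Pi=\prod_{j\in J}(1+|w_j|), \tag{8.1}
$$
where the last product in $\tau_m$ runs over unordered pairs of distinct indices.

A number of size $O(\delta(1+|y|))$ can be written as a linear form in $(1,y)$ with coefficients $O(\delta)$. By Proposition 7.1, the nonzero vector $(1,iy^{(1)})$ is therefore annihilated by a perturbation of
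$$
\begin{pmatrix}1-q/q_\infty&(1/z_l)_l\\-(\gamma_j/z_j)_j&\mathbb I+K\end{pmatrix}.
$$
The perturbation is $O(\mathcal E)$ in the top row and $O(\mathcal E(1+|w_j|))$ in row $j$. The perturbed determinant vanishes, so multilinearity in the rows gives
$$
\frac q{q_\infty}\big(\det(\mathbb I+K)+O(\mathcal E\Pi)\big)=\det\Big(\delta_{jl}+K_{jl}+\frac{\gamma_j}{z_jz_l}\Big)+O(\mathcal E\Pi).
$$
The same holds for $q_\infty p$, with $\det(\delta_{jl}+K_{jl}-\gamma_j)$ on the right.

Outside the positions $(\pm,\mp)$, the entries of the three matrices are $\delta_{jl}+\gamma_j(z_jz_l)^m/(1-z_jz_l)$ with $m=0,-1,1$. Expand in principal minors. Those containing both $+$ and $-$ are $O(\Pi/t)$, since $w_+w_-=O(1/t)$. The others are Cauchy determinants and sum to $\tau_m$. We have proved our main result.

**Theorem 8.1.** *Let $q_0\in1+\mathcal H$ satisfy Assumption 3.1, and let $\xi=x/(2t)$ lie in a compact subset of $(-1,1)\cup(1,\infty)$. There is $t_0$ such that, uniformly for $t_0\le t<t_{\max}$,*
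$$
\begin{aligned}
\big(\tau_0+O(\mathcal E\Pi)\big)\,q(x,t)&=q_\infty(\xi)\big(\tau_{-1}+O(\mathcal E\Pi)\big),\\
\big(\tau_0+O(\mathcal E\Pi)\big)\,\overline{q(-x,t)}&=q_\infty(\xi)^{-1}\big(\tau_1+O(\mathcal E\Pi)\big).
\end{aligned}
$$
*Here $q_\infty,\mathcal E,w_j,\tau_m,\Pi$ are given by (4.2), (6.1), (7.2) and (8.1). In particular, wherever $|\tau_0|\ge c\,\Pi$,*
$$
q(x,t)=q_\infty\frac{\tau_{-1}}{\tau_0}+O(\mathcal E),\qquad\overline{q(-x,t)}=q_\infty^{-1}\frac{\tau_1}{\tau_0}+O(\mathcal E). \tag{8.2}
$$
*One always has $\mathcal E\lesssim t^{-1}\log^3t$. If $|\eta|\le\frac12-c$, then $\mathcal E\lesssim t^{-1}\log t$.*

## 9. Global existence and blow-up

The velocity of the eigenvalue $z_j$ is $\xi_j=\operatorname{Im}(k\lambda)(z_j)/\operatorname{Im}\lambda(z_j)$. Thus $|w_j|\asymp e^{-4t(\xi-\xi_j)\operatorname{Im}\lambda(z_j)}$.

**Theorem 9.1.** *Under Assumption 3.1, $t_{\max}<\infty$ in each of the following cases.*

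*(i) Some $z_j$ has $|z_j|\ne1$, and its velocity $\xi_j\in(-1,1)\cup(1,\infty)$ differs from all other $\xi_l$. If $\xi_j>1$, we also require $\operatorname{Im}\nu(z_0(\xi_j))\notin\frac12+\mathbb Z$.*

*(ii) On an interval of $(1,\infty)$ containing no $\xi_l$, the function $\operatorname{Im}\nu(z_0(\xi))$ takes values on both sides of a point of $\frac12+\mathbb Z$.*

*Proof.* Suppose that $t_{\max}=\infty$. We choose an interval $[\xi',\xi'']$ and a fixed $n$. In case (i) it is a small interval around $\xi_j$, with $|\eta|<\frac12$ if $\xi_j>1$. In case (ii) put $j=+$, and arrange that $\frac14\le\eta\le\frac34$ and that $\eta-\frac12$ has opposite signs at the endpoints. In this case $r(z_0)\neq0$, since $r\check r(z_0)=1-e^{-2\pi\nu_0}$.

Every $w_l$ with $l\ne j$ tends uniformly to $0$ or to $\infty$. Let $D$ be the set of indices of the second kind, and put $w=w_j\prod_{l\in D}\big(\frac{z_j-z_l}{1-z_jz_l}\big)^2$. On the set $\Omega=\{|1+w|\le\delta\}$, condition (4.1) holds, and Theorem 8.1 gives
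$$
(1+w+o(1))\,q=q_*\big(1+z_j^{-2}w+o(1)\big),\qquad q_*=q_\infty\prod_{l\in D}z_l^{-2}.
$$
Since $z_j^2\ne1$, the right side stays away from zero for small $\delta$. Thus $q\neq0$ on $\Omega$, and
$$
q_*(1+z_j^{-2}w)/q=1+w+e_0
$$
is continuous and *never zero* on $\Omega$, where $e_0=o(1)$. By Tietze's theorem, extend $e_0$ continuously to all $\xi\in[\xi',\xi'']$ and large $t$, with $|e_0|\le\delta$.

A continuous branch of $\log w$ has real part of opposite signs at $\xi'$ and $\xi''$, tending to infinity in modulus. Its imaginary part is $2t\operatorname{Re}\theta(z_j)+O(\log t)$, and $\operatorname{Re}\theta(z_j)\ne0$ on the interval. In case (i) this is because $\theta(z_j)=2\lambda(z_j)(\xi_j-k(z_j))$ is real at $\xi=\xi_j$, while $k(z_j)\notin\mathbb R$.

For a large integer $m$, apply the Poincaré–Miranda theorem to
$$
\log w-\log(1+e_0)-(2m+1)\pi i\operatorname{sgn}\operatorname{Re}\theta(z_j)
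$$
on the rectangle $[\xi',\xi'']\times[m/C,Cm]$, with $C$ large. It yields a point where $w=-(1+e_0)$. This point lies in $\Omega$, a contradiction. ∎

For global existence we use a variant of Zhou's vanishing lemma [22]. A scalar phase makes up for the lack of Schwarz symmetry at the poles $\pm1$ of $b$. Write $f^\#(z)=\overline{f(1/\bar z)}$.

**Proposition 9.2.** Let Assumption 3.1 hold with all $|z_j|=1$. Suppose there is a real $\alpha\in C_c^1(\mathbb R)$ such that, with $\phi(z)=\exp\big(-\frac1\pi\int\frac{\alpha(s)}{s-z}ds\big)$,
$$
\big|e^{-i\alpha}b-\overline{e^{-i\alpha}\check b}\big|<2\cos\alpha\quad\text{on }\mathbb R\setminus\{0,\pm1\}, \tag{9.1}
$$
$$
\operatorname{Re}\Lambda_j\le0\ \text{ for all }j,\qquad\Lambda_j:=\phi(z_j)\Big[\frac a{a^\#}(z_j)\frac{c_j}{z_j}+\overline{c_j/z_j}\Big]. \tag{9.2}
$$
Then $t_{\max}=\infty$, and $|\operatorname{Im}\nu|<\frac12$.

*Proof.* Let $H^2_\pm$ be the Hardy spaces of $\mathbb C^\pm$, and $\mathsf P_-$ the projection onto $H^2_-$. The map $\mathcal Jf=z^{-1}f(1/z)$ is unitary from $H^2_+$ to $H^2_-$. With $C_j=c_je^{2it\theta(z_j)}$, Problem 3.3 gives
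$$
M_1(z)=Y_1+\frac1{2\pi i}\int\frac{re^{2it\theta}\mu_{+,2}}{s-z}\,ds+\sum_j\frac{C_j\mu_{+,2}(z_j)}{z-z_j}. \tag{9.3}
$$
Hence $f=\mu_{+,2}-Y_2\in H^2_+$ solves
$$
(i\mathcal J+H_{x,t})f=-H_{x,t}Y_2,\qquad H_{x,t}f=\mathsf P_-(re^{2it\theta}f)-\sum_j\frac{C_jf(z_j)}{z-z_j}.
$$
A Hankel operator with continuous symbol vanishing at infinity is compact (Hartman's theorem [11]). So $H_{x,t}$ is compact, and it is norm continuous in $(x,t)$.

Also $H_{x,t}=H_{0,t}e^{2i\lambda x}$. The adjoint of multiplication by $e^{2i\lambda x}$ on $H_+^2$ tends strongly to $0$ as $x\to+\infty$, as one sees on reproducing kernels. Thus $\|H_{x,t}\|\to0$, locally uniformly in $t$.

If $i\mathcal J+H_{x,t}$ is always injective, then $\|f\|_{H^2}$ is therefore bounded for $x\ge0$ and bounded $t<t_{\max}$. By (9.3), so are $q=M_{11}(0)$ and $p=-i\lim zM_{21}$. This bounds $q$ on the whole line and excludes blow-up.

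To prove injectivity, let $f$ be a scalar element of the kernel and put $g=i\mathcal Jf+re^{2it\theta}f$. Then $g-\sum_jC_jf(z_j)/(z-z_j)\in H^2_+$. By (2.2), the row vector $\mathsf y=(i\mathcal Jf/\check a,\,-i\mathcal Jg)$ satisfies, on $\mathbb R$,
$$
\mathsf y\mathsf V=(ag,f),\qquad\mathsf V=\begin{pmatrix}1&-\check be^{-2it\theta}\\be^{2it\theta}&1\end{pmatrix},\qquad
\mathsf y\mathsf V\mathsf y^\dagger=\frac1{is}\Big(\frac a{a^\#}gf^\#-fg^\#\Big).
$$
The function $a/a^\#$ is bounded and analytic in $\mathbb C^+$, because the zeros and the poles at $\pm1$ cancel. The residue theorem gives
$$
\int_{\mathbb R}\phi\,\mathsf y\mathsf V\mathsf y^\dagger\,ds=2\pi\sum_j\Lambda_je^{2it\theta(z_j)}|f(z_j)|^2 .
$$
Since $e^{2it\theta(z_j)}>0$, the right side has nonpositive real part. On the left, $\arg\phi=-\alpha$, and (9.1) says that $e^{-i\alpha}\mathsf V$ has positive definite Hermitian part. Hence $\mathsf y=0$ and $f=0$.

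Finally, if $a\check a=\det\mathsf V\le0$ at some point, then $\mathsf V$ has an eigenvalue $\le0$ there. This contradicts the same positivity, so $|\operatorname{Im}\nu|<\frac12$. ∎

**Theorem 9.3.** *(a) Every generic even $q^e\in1+\mathcal H$ has a neighborhood in $1+\mathcal H$ on which Assumption 3.1 holds and*
$$
t_{\max}=\infty\iff|z_j|=1\ \text{ for all }j .
$$
*(b) Let $q_0=1+\epsilon u_0$ with $u_0\in\mathcal H$, and put*
$$
\mathfrak m=2\operatorname{Re}\int u_0\,dx,\qquad\mathfrak p=\iint\operatorname{sgn}(x+y)\,u_0(x)\overline{u_0(y)}\,dx\,dy\in\mathbb R .
$$
*For all sufficiently small $\epsilon>0$, the solution is global if $\mathfrak m>0$, and it blows up if $\mathfrak m<0$ and $\mathfrak p\ne0$.*

For example, if $u_0\le0$ is nonzero and supported in $x>0$, then $\mathfrak p=(\int u_0)^2>0$. Every such dip blows up at small amplitude.

*Proof.* (a) For $q^e$ the spectral problem is self-adjoint, and $\check a=\bar a$, $\check b=\bar b$ on $\mathbb R$. Hence $|a|\ge1$ on $\mathbb R$, $a^\#=a$, and $|z_j|=1$.

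Let $\varphi=\psi_{+,2}(z_j)$, whose components satisfy $\bar\varphi_2=iz_j\varphi_1$. Differentiating the Wronskian in (2.3) gives $a'(z_j)=-ib_j\int\varphi_1\varphi_2\,dx$. So the zeros are simple and $c_j/z_j=-\|\varphi_2\|_2^{-2}<0$. The velocities $\operatorname{Re}z_j$ are distinct and lie in $(-1,1)$.

By Proposition 2.1, genericity and Rouché's theorem, nearby data satisfy Assumption 3.1 with nearby $z_j,c_j,\xi_j$. If some $|z_j|\ne1$, Theorem 9.1(i) applies.

Suppose instead that all $|z_j|=1$. The numbers $\mathcal B(\pm1)$ are close to nonzero reals. Choose $\alpha$ with fixed support, small in $C^1$, such that $e^{-i\alpha(\pm1)}\mathcal B(\pm1)$ is real. The function
$$
2\lambda\big(e^{-i\alpha}b-\overline{e^{-i\alpha}\check b}\big)=e^{-i\alpha(s)}\mathcal B(s)-\overline{e^{-i\alpha(s)}\mathcal B(1/s)} \tag{9.4}
$$
vanishes at $\pm1$. It is locally small in $C^1$, since it vanishes identically for $q^e$ and $\alpha=0$. With the uniform decay of $b$ at $0$ and $\infty$, this gives (9.1). Condition (9.2) holds by continuity, so Proposition 9.2 applies.

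(b) By (2.1) and (2.3), $a=1+O(\epsilon)$ and $b=O(\epsilon)$ away from $\pm1$. Near $\pm1$, in $C^1$,
$$
\mathcal A=2\lambda+i\epsilon\mathfrak m+O(\epsilon^2),\qquad\mathcal B=O(\epsilon),\qquad\mathcal B(\pm1)=\pm\epsilon\mathfrak m+O(\epsilon^2).
$$
If $\mathfrak m>0$, then $\operatorname{Im}\mathcal A>0$ near $\pm1$ in $\overline{\mathbb C^+}$, so $a$ has no zeros. The argument with (9.4) applies with $\alpha=O(\epsilon)$, and the solution is global.

If $\mathfrak m<0$, there are no real zeros. Rouché's theorem gives exactly two simple zeros, $z_1$ near $1$ and $-\bar z_1$, with $2\lambda(z_1)=-\mathcal A(1)+O(\epsilon^3)$. At $z=1$ the bracket in (2.1) is $\mathbb I-i(x-y)Y_1Y_1^T$. One iteration, with $\tilde u(x)=u_0(x)+\overline{u_0(-x)}$, gives
$$
\mathcal A(1)=i\epsilon\mathfrak m+\epsilon^2\mathfrak p+\frac{i\epsilon^2}2\iint|x-y|\,\tilde u(x)\tilde u(y)\,dx\,dy+O(\epsilon^3).
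$$
The double integral is real. Hence $2\operatorname{Re}\lambda(z_1)=-\epsilon^2\mathfrak p+O(\epsilon^3)\neq0$, so $|z_1|\ne1$. The two velocities are $\pm(1-\epsilon^2\mathfrak m^2/8+O(\epsilon^3))$, and Theorem 9.1(i) applies. ∎

**Corollary 9.4.** For the global solutions of Theorem 9.3, with a small enough neighborhood in (a), formula (8.2) holds for all large $t$, with $n=0$. The error is $O(t^{-1})$ for $|\xi|<1$. For $\xi>1$,
$$
q(x,t)=q_\infty(\xi)\,\frac{1+z_0^{-2}w_++z_0^2w_-}{1+w_++w_-}+O(t^{-1}\log t).
$$

*Proof.* For $\xi>1$, the $w_j$ with $j\le N$ are exponentially small, and $|\eta|<\frac12$ by Proposition 9.2. For $|\xi|<1$, the squared factors in (8.1) are positive, and $w_j>0$ for $q^e$. For nearby data $\nu$ changes uniformly little, so $\arg w_j$ is small. All terms of $\tau_0$ then lie in a narrow sector, which gives $|\tau_0|\gtrsim\Pi$. ∎

**Remark 9.5.** Take $q_0=1+\epsilon e^{-(x-1)^2}$ with $\epsilon>0$ small. The solution is global and has no eigenvalues, so the formula of [18] would give $q\to1$ along rays. However, (2.3) shows that for fixed $s>1$ both $b$ and $\check b$ equal
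$$
\epsilon\sqrt\pi\,e^{-\lambda^2}\Big(\frac k\lambda\cos2\lambda+i\sin2\lambda\Big)+O(\epsilon^2).
$$
Hence $\operatorname{Im}\nu=\frac{\epsilon^2k}{2\lambda}e^{-2\lambda^2}\sin4\lambda+O(\epsilon^3)$ is not identically zero. By Corollary 9.4,
$$
\lim_{t\to\infty}|q(2\xi t,t)|=\exp\Big(-2\int_{z_0}^\infty\frac{\operatorname{Im}\nu(s)}s\,ds\Big),
$$
which is not constant in $\xi>1$. The factor $q_\infty$ cannot be omitted, even in modulus.

## Appendix A. The parabolic cylinder model

We use the model of Its [8] (see also [4, 12]) with $r_0=r(z_0)$, $\check r_0=\check r(z_0)$ and $e^{-2\pi\nu_0}=1-r_0\check r_0$. For $\pm\operatorname{Im}\zeta>0$ put $\omega_1=\pm e^{-i\pi/4}$, $\omega_2=\pm e^{-3i\pi/4}$ and
$$
\Phi=e^{-\pi\nu_0/4}\begin{pmatrix}D_{-i\nu_0}(\omega_1\zeta)&\beta_{12}\omega_2D_{i\nu_0-1}(\omega_2\zeta)\\ \beta_{21}\omega_1D_{-i\nu_0-1}(\omega_1\zeta)&D_{i\nu_0}(\omega_2\zeta)\end{pmatrix}e^{\mp\pi\nu_0\sigma_3/2}.
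$$
Since $\beta_{12}\beta_{21}=\nu_0$, both branches solve $\Phi'=\big(\frac{i\zeta}2\sigma_3-i\beta_{12}e_{12}+i\beta_{21}e_{21}\big)\Phi$.

The Wronskian of $D_\mu(w)$ and $D_\mu(-w)$ is $\sqrt{2\pi}/\Gamma(-\mu)$, and $D_\mu(w)=w^\mu e^{-w^2/4}(1+O(w^{-2}))$ for $|\arg w|\le\pi/2$. These facts give
$$
\det\Phi=1,\qquad\Phi_+=\Phi_-\begin{pmatrix}1-r_0\check r_0&-\check r_0\\r_0&1\end{pmatrix}.
$$
Let $S-\mathbb I$ equal $\check r_0e^{2\pi\nu_0}e_{12}$, $-r_0e_{21}$, $-\check r_0e_{12}$, $r_0e^{2\pi\nu_0}e_{21}$ for $\arg\zeta$ in $(0,\frac\pi4)$, $(\frac{3\pi}4,\pi)$, $(-\pi,-\frac{3\pi}4)$, $(-\frac\pi4,0)$ respectively, and $0$ elsewhere. Then
$$
M^{pc}=\Phi\,S\,(-\zeta)^{i\nu_0\sigma_3}e^{-i\zeta^2\sigma_3/4}
$$
has no jump on $\mathbb R$. The explicit formulas give $M^{pc}(-\zeta)=\sigma_3M^{pc}(\zeta)\sigma_3$ and, uniformly as $\zeta\to\infty$,
$$
M^{pc}=\begin{pmatrix}1+O(\zeta^{-2})&\beta_{12}\zeta^{-1}+O(\zeta^{-3})\\ \beta_{21}\zeta^{-1}+O(\zeta^{-3})&1+O(\zeta^{-2})\end{pmatrix}. \tag{A.1}
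$$

## Appendix B. Estimates for the $\bar\partial$-problems

Here $x,y$ denote real and imaginary parts. Let $\varpi(u)=\min(u^{-1},u^{-1/2})$. A direct bound and the Cauchy–Schwarz inequality give, for $A\ge2$,
$$
\int_{\mathbb R}\frac{e^{-A|y|}\,dy}{|x+iy-w|}\lesssim\varpi(A|x-\operatorname{Re}w|),\qquad\sup_{x_0}\int_{\mathbb R}\frac{\varpi(A|x-x_0|)}{1+x^2}\,dx\lesssim\frac{\log A}A. \tag{B.1}
$$

*Proof of (5.2).* On the support of $\bar\partial\mathcal R$ we have $|z|\asymp|x|$. By (5.3), the weighted integrand is at most a constant times
$$
\frac{e^{-A|y|}}{|x|(1+|x|)},\qquad A=ct(|x|+|x|^{-3}).
$$
Integrating in $y$ and then in $x$ gives the first bound. For the second, use (B.1) together with $\varpi(Au)\lesssim\min(1,|x|^{3/2})\,\varpi(tu)$. ∎

**Proposition B.1.** For $g=g_1,g_2$,
$$
\iint\frac{g\,dA}{|v-w|}\lesssim\begin{cases}t^{-1/2}\log t,&w\in\mathbb C,\\t^{-1}\log t,&|w|\ge\rho.\end{cases} \tag{B.2}
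$$
If $f$ is odd and $|f|\le g_1$, then
$$
|\mathcal Cf(w)|\lesssim t^{-3/2}\log t\qquad(|w|\ge\rho). \tag{B.3}
$$

*Proof.* For $g_1$, rescale $v$ by $\sqrt t$. For (B.3), the region $|v|>\rho/2$ contributes an exponentially small amount. On the rest, oddness lets us replace the kernel by $(w-v)^{-1}-w^{-1}=O(|v|)$.

For $g_2$, the part $|v_1|\le t^{-1/2}$ contributes $O(t^{-1/2})$. On the remainder apply (B.1) with $A=c\sqrt t$. If $|w|\ge\rho$, the part $|v|\le\rho/2$ contributes
$$
\lesssim\int_0^1\min\big(v_1,(tv_1)^{-1}\big)\,dv_1\lesssim t^{-1}\log t,
$$
and on the remainder (B.1) applies with $A=ct$. ∎
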